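\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The intersection bounds for ACM curves]{A short proof of the intersection bounds for ACM curves in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 14C17, Secondary 14H50}
\keywords{Arithmetically Cohen-Macaulay curve, arithmetic genus, $h$-vector, biliaison type}

\begin{abstract}
Hartshorne and Mir\'o-Roig bounded the number of intersection points of two integral ACM curves in $\PP^3$, and showed that the union is ACM when their bound is reached. Their proof needs characteristic zero, because it relies on a theorem that lifts a decomposition of a plane section to a decomposition of the curve. We give a short, self-contained proof in which no such lifting occurs. It works in every characteristic.
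\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the number of points in which two integral arithmetically Cohen-Macaulay (ACM) curves $C_1,C_2\subset\PP^3$ can meet. Let $d_i$ be the degree of $C_i$, and let $X_i$ be a surface of the least possible degree $s_i$ containing $C_i$. The main theorem of Hartshorne and Mir\'o-Roig \cite[Theorem 4.4]{HM} has two cases, governed by the biliaison type $\lambda_Z$ of a general plane section $Z$ of $C=C_1\cup C_2$. When $\lambda_Z$ has no gaps, it bounds the genus of $C$, which amounts to bounding $\#(C_1\cap C_2)$. When $\lambda_Z$ has a gap, it says that
\begin{equation}\label{bezout}
\#(C_1\cap C_2)\le\min\{d_1s_2,d_2s_1\}.
\end{equation}

The deep ingredient of their proof is the Decomposition Theorem \cite[Theorem 3.9]{HM}, used in the second case. A gap splits $Z$ into two parts by a theorem of Davis \cite{Da}, and this splitting is lifted to $\PP^3$, in characteristic zero, by results of Strano, Cook and Green (the history is given in \cite[\S3]{HM}). This raises a question.

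\begin{question}
Can the bounds be proved without decomposing $Z$, and in all characteristics?
\end{question}

The answer is yes, for the following reason. Bezout's theorem gives \eqref{bezout} unless one of the surfaces $X_i$ contains all of $C$. If it does, then its plane section is an \emph{integral curve of least degree} through $Z$, and a comparison of the ranks of two free modules shows that $\lambda_Z$ has no gaps. This observation is our contribution. It removes both Davis's theorem and the lifting theorem from the proof.

\vskip 2mm
Earlier bounds on the intersection of space curves are due to Diaz \cite{D} and Giuffrida, and, for ACM curves defined by matrices of linear forms, to Mir\'o-Roig and Ranestad \cite{MR}. The recent paper \cite{CFF} reviews this work and treats curves in $\PP^4$. The two facts about gaps that we need are classical and go back to Gruson and Peskine \cite{GP}. The genus comparison and the treatment of equality are ring-theoretic versions of \cite[Lemmas 4.1 and 4.5]{HM}. We prove all of these here. Apart from basic facts on depth and dimension, we quote only the theorems of Bezout, Bertini and Hilbert--Burch.

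\vskip 2mm
The paper is organized as follows. Section 2 introduces the numerical invariants and contains the rank argument. Section 3 proves the main theorem (Theorem \ref{main}). Section 4 gives a direct construction of integral ACM curves with a given biliaison type without gaps. Their existence is quoted from \cite{GP} in \cite{HM}, and a reader willing to do the same may skip that section. Section 5 records a problem that we do not address.

\vskip 2mm
The ground field $k$ is algebraically closed, of any characteristic. Curves have pure dimension one and no embedded points, and $\#(C_1\cap C_2)$ is the length of the scheme $C_1\cap C_2$. We use Bertini's theorem in the following form, valid in all characteristics \cite[Th\'eor\`emes 6.3 and 6.10]{J}: a general hyperplane section of an integral closed subscheme of dimension $r\ge2$ of an affine or projective space is integral of dimension $r-1$.

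\section{Numerical invariants and gaps}

Let $R=k[x,y,z,w]$ be the coordinate ring of $\PP^3$, and $S=k[x,y,z]$ that of the plane $H=\{w=0\}$. For a curve $Y\subset\PP^3$, or a nonempty zero-dimensional scheme $Y\subset H$, we write $I_Y$ for its saturated ideal (in $R$ or $S$, respectively), $R_Y$ for its coordinate ring, and $\varphi_Y(n)=\dim_k(R_Y)_n$ for its Hilbert function. The \emph{initial degree} $s(Y)$ is the least degree of a nonzero form in $I_Y$. A curve $C$ is ACM when $R_C$ has depth $2$.

Put $\partial\varphi(n)=\varphi(n)-\varphi(n-1)$. The \emph{$h$-vector} is $h_Z=\partial\varphi_Z$ for a zero-dimensional scheme $Z\subset H$, and $h_C=\partial^2\varphi_C$ for an ACM curve $C$. In both cases the degree is $\sum_n h(n)$, and the initial degree is the least $n\ge0$ with $h(n)<n+1$.

Suppose that a curve $C$ has no component in $H$, and let $Z=C\cap H$. Then $w$ is a nonzerodivisor on $R_C$, and $R_Z$ is the quotient of $R_C/wR_C$ by its largest submodule $N$ of finite length. Hence
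\begin{equation}\label{section}
\partial\varphi_C(n)=\varphi_Z(n)+\dim_kN_n,\qquad\text{and}\qquad C\text{ is ACM}\iff N=0.
\end{equation}
In particular, if $C$ is ACM, then $h_C=h_Z$ and $s(C)=s(Z)$.

\begin{definition}
Let $Z\subset H$ be zero-dimensional, with $s=s(Z)$. Its \emph{biliaison type} is $\lambda_Z=\{k_1,\dots,k_s\}$, where $k_i$ is the number of integers $n$ with $h_Z(n)\ge s+1-i$. It has a \emph{gap} if $k_{i+1}\ge k_i+3$ for some $i<s$.
\end{definition}

The integers $a_i$ in the next lemma form the numerical character of \cite{GP}, in reverse order. The lemma is known (see \cite{EP} and \cite[\S1]{El}), and the rank argument is that of Gruson and Peskine.

\begin{lemma}\label{rank}
Let $Z\subset H$ be zero-dimensional, with $s=s(Z)$.
\begin{itemize}
\item[(a)] There are integers $s\le a_1\le\dots\le a_s$ such that
\begin{equation}\label{character}
h_Z(n)=\min\{n+1,s\}-\#\{i\mid a_i\le n\}\qquad\text{for }n\ge0,
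\end{equation}
and $\lambda_Z$ has a gap if and only if $a_{t+1}\ge a_t+2$ for some $t<s$.
\item[(b)] If $Z$ lies on an integral curve of degree $s$ in $H$, then $\lambda_Z$ has no gaps.
\end{itemize}
\end{lemma}

\begin{proof}
Take a nonzero form $f\in I_Z$ of degree $s$, irreducible in case (b), and choose coordinates in which $f$ is monic in $z$. Then $A=S/(f)$ is free over $P=k[x,y]$, with basis $1,z,\dots,z^{s-1}$. Let $J=I_Z/(f)$. The $P$-module $A/J=R_Z$ has dimension and depth one, so it has rank zero and projective dimension one. Therefore $J$ is free of rank $s$ over $P$. Let $e_1,\dots,e_s$ be a homogeneous basis, of degrees $a_1\le\dots\le a_s$. We have $a_1\ge s$ by the definition of $s$.

(a) Taking first differences in $\varphi_Z(n)=\dim_kA_n-\dim_kJ_n$ gives \eqref{character}. Thus $h_Z(n)\ge s+1-i$ exactly when $s-i\le n<a_i$. So $k_i=a_i-s+i$, and $k_{t+1}-k_t=a_{t+1}-a_t+1$.

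(b) Suppose that $a_{t+1}\ge a_t+2$, and let $J'=Pe_1\oplus\dots\oplus Pe_t$. For $i\le t$, the element $ze_i$ of $J$ has degree less than $a_{t+1}$, so it lies in $J'$. Hence $J'$ is an ideal of $A$, and it contains $Ae_1$. Since $A$ is a domain, $Ae_1$ has rank $s$ over $P$. But $J'$ has rank $t<s$, a contradiction.
\end{proof}

The second classical fact is the following existence statement from \cite{GP}. We prove it in section 4.

\begin{proposition}\label{exist}
If $\lambda_Z$ has no gaps, there is an integral ACM curve $D\subset\PP^3$ with $h_D=h_Z$.
\end{proposition}

\section{Bounds on the genus and on the intersection}

\begin{definition}
Following \cite{HM}, let $G_{CM}(d,s)$ be the largest arithmetic genus of an integral ACM curve in $\PP^3$ of degree $d$ and initial degree at least $s$. It is set equal to $0$ when there is no such curve.
\end{definition}

We can now prove \cite[Theorem 4.4]{HM}, with no hypothesis on the characteristic.

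\begin{theorem}\label{main}
Let $C$ be the union of two distinct integral ACM curves $C_1,C_2\subset\PP^3$, with $d_i=\deg(C_i)$ and $s_i=s(C_i)$, and let $Z$ be its section by a general plane.
\begin{itemize}
\item[(a)] If $\lambda_Z$ has no gaps, then
$$p_a(C)\le G_{CM}(d_1+d_2,\max\{s_1,s_2\}).$$
\item[(b)] If $\lambda_Z$ has a gap, or if $s(C)=s_1+s_2$, then
$$\#(C_1\cap C_2)\le\min\{d_1s_2,d_2s_1\}.$$
\end{itemize}
In either case, equality forces $C$ to be ACM.
\end{theorem}

\begin{proof}
Let $X_i=\{F_i=0\}$ be a surface of degree $s_i$ containing $C_i$. It is integral, because $I_{C_i}$ is prime and $s_i$ is minimal. The general plane, which we take to be $H$, contains neither curve, and by Bertini's theorem it meets each $X_i$ in an integral curve. Since $Z\supset C_i\cap H$ and $C_i$ is ACM,
\begin{equation}\label{initial}
s(Z)\ge s(C_i\cap H)=s_i\qquad\text{for }i=1,2.
\end{equation}

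\vskip 2mm
(a) Take $D$ as in Proposition \ref{exist}. It has degree $d_1+d_2$ and initial degree $s(Z)\ge\max\{s_1,s_2\}$, and $\partial\varphi_D=\varphi_Z$. Summing \eqref{section} gives $\varphi_C(n)=\varphi_D(n)+\dim_kN$ for $n\gg0$. Comparing the constant terms of the Hilbert polynomials, we find
$$p_a(C)+\dim_kN=p_a(D)\le G_{CM}(d_1+d_2,\max\{s_1,s_2\}).$$
This proves the bound. If the bound is reached, then $N=0$, so $C$ is ACM.

\vskip 2mm
(b) We claim that neither $X_1$ nor $X_2$ contains $C$. Suppose that $C\subset X_i$. Then $s(C)\le s_i<s_1+s_2$. Moreover $Z$ lies on the integral curve $X_i\cap H$, whose degree $s_i$ must equal $s(Z)$ by \eqref{initial}. So $\lambda_Z$ has no gaps, by Lemma \ref{rank}(b). Both alternatives in the hypothesis thus fail, which proves the claim.

Therefore $C_1\not\subset X_2$ and $C_2\not\subset X_1$. By Bezout's theorem, the schemes $C_1\cap X_2$ and $C_2\cap X_1$ have lengths $d_1s_2$ and $d_2s_1$. Both contain $T=C_1\cap C_2$, and the bound follows.

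Suppose that equality holds, say $\#T=d_1s_2$. Then $T=C_1\cap X_2$. The ideal $I_{C_1}+(F_2)$ is saturated, since $F_2$ is a nonzerodivisor on the ring $R_{C_1}$ of depth $2$. Hence
$$I_T=I_{C_1}+(F_2)\subset I_{C_1}+I_{C_2}\subset I_T.$$
So $I_{C_1}+I_{C_2}=I_T$, and we have an exact sequence
$$0\longrightarrow R_C\longrightarrow R_{C_1}\oplus R_{C_2}\longrightarrow R_T\longrightarrow0.$$
The middle term has depth $2$ and $R_T$ has depth $1$. Thus $R_C$ has depth $2$, and $C$ is ACM.
\end{proof}

\begin{remark}
The proof provides a valid bound without any knowledge of $\lambda_Z$. If one of the surfaces $X_i$ contains both curves, the conclusions of (a) hold. If neither does, the conclusions of (b) hold. The Decomposition Theorem gives the further information that a gap splits $\lambda_Z$ into the biliaison types of $C_1$ and $C_2$ \cite[Corollary 3.10]{HM}. That statement is not part of Theorem \ref{main}, and we neither use it nor reprove it.
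\end{remark}

Both bounds can be attained, and neither holds for all pairs of curves.

\begin{example}
(a) Smooth curves of types $(2,2)$ and $(3,3)$ on a smooth quadric have as their union a complete intersection of genus $16=G_{CM}(10,2)$. They meet in $12$ points, whereas $\min\{d_1s_2,d_2s_1\}=8$.

\vskip 2mm
(b) (\cite[Example 4.9(e)]{HM}) Let $C_1$ be a twisted cubic, and $C_2$ an integral plane octic through the three points where its plane meets $C_1$. Then $\#(C_1\cap C_2)=3=d_1s_2$, whereas $p_a(C)=23>20=G_{CM}(11,2)$.
\end{example}

\section{Existence of integral ACM curves}

In this section we prove Proposition \ref{exist}. The use of a matrix with prescribed degrees for this purpose is standard; see Sauer \cite{Sa} and Herzog, Trung and Valla \cite{HTV}. The argument is short because we do not ask for a smooth curve.

We use the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei} in the following form. Let $I$ be the ideal of maximal minors of a homogeneous $s\times(s+1)$ matrix over $R$. If $I$ is proper and has height at least $2$, then the matrix and its signed minors give a resolution $0\to R^s\to R^{s+1}\to I\to0$. In particular $R/I$ is Cohen-Macaulay of dimension $2$.

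\begin{proof}[Proof of Proposition \ref{exist}]
Take $s,a_1,\dots,a_s$ from Lemma \ref{rank}(a), and put $a_0=s$. Consider the vector space of matrices $M=(m_{ij})$, with $1\le i\le s$ and $0\le j\le s$, in which
$$
m_{ij}=\begin{cases}
\text{any form of degree }a_i+1-a_j&\text{if }j\le i,\\
c_i\,w^{a_i+1-a_j}\text{ with }c_i\in k&\text{if }j=i+1,\\
0&\text{if }j>i+1.
\end{cases}
$$
The degrees in the first line are positive. The exponents in the second line are nonnegative because there are no gaps. The minor omitting column $j$ has degree $a_j$. Let $D$ be the scheme defined by the maximal minors. We make general choices in the following order: first all entries other than $m_{s0}$ and $m_{s1}$, then $m_{s0}$, and finally $m_{s1}$.

\vskip 2mm
\emph{The scheme $D$ is an ACM curve with $h_D=h_Z$.} Finiteness of $D\cap H$ is an open condition on $M$. It holds when $m_{ii}=x$, each $m_{i,i-1}$ is a power of $y$, and the other entries vanish, for then two of the minors are $x^s$ and $y^{a_s}$. So it holds for our general $M$, and $\dim D\le1$. By the Hilbert--Burch theorem, $D$ is an ACM curve with resolution
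$$0\longrightarrow\bigoplus_{i=1}^sR(-a_i-1)\longrightarrow R(-s)\oplus\bigoplus_{i=1}^sR(-a_i)\longrightarrow I_D\longrightarrow0.$$
The second difference of the Hilbert function of $R(-a)$ is $\max\{n-a+1,0\}$. It follows that $h_D$ is given by the right side of \eqref{character}.

\vskip 2mm
\emph{The curve $D$ is integral.} It has no embedded points and no component in $H$, so it is enough to check this on $\AAA^3=\PP^3\setminus H$. Set $w=1$ and write
$$M=\begin{pmatrix}B&U\\ (m_{s0},m_{s1})&v\end{pmatrix}.$$
The square block $U$ is triangular, with the nonzero constants $c_i$ on its diagonal, so it is invertible over $k[x,y,z]$. Row and column operations now show that the ideal of $D\cap\AAA^3$ is
$$(m_{s0}-p_0,\ m_{s1}-p_1),\qquad\text{where }(p_0,p_1)=vU^{-1}B.$$
(For $s=1$, read $p_0=p_1=0$.) The polynomials $p_0,p_1$ do not depend on $m_{s0},m_{s1}$.

Let $Y\subset\AAA^3$ be closed and integral of dimension at least $2$, let $p$ be a fixed polynomial, and let $m$ be a general polynomial of degree at most $e$, where $e\ge1$. Then $Y\cap\{m=p\}$ is a general hyperplane section of $Y$ in the affine embedding given by $p$ and the monomials of degrees $1,\dots,e$. By Bertini's theorem it is integral of dimension $\dim Y-1$. Applying this first to $Y=\AAA^3$ and then to the surface $Y=\{m_{s0}=p_0\}$, we conclude that $D\cap\AAA^3$ is an integral curve.
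\end{proof}

\section{A remaining problem}

Theorem \ref{main} provides upper bounds in every characteristic. Pairs of smooth curves that reach them are constructed, for linked and for ordinary $h$-vectors, in \cite[Theorems 6.2 and 7.2]{HM}. Those constructions use the characteristic zero form of Bertini's theorem, and our argument says nothing about them.

\begin{problem}
Construct such pairs of smooth curves in positive characteristic.
\end{problem}

\end{document}
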